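\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\mSet}{\mathbf{m}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\lin}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\title{Octopuses in Euclidean space: several families of vectors with few scalar products}
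\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\aaa_1,\ldots,\aaa_\ell\subset\R^n$ be families of vectors, any $\ell-1$ of which together span $\R^n$, such that vectors from different families have scalar product $0$ or $1$. Kupavskii and Weltge found the maximum of $|\aaa_1|\cdots|\aaa_\ell|$ for $\ell=2$. Kupavskii and Noskov found its asymptotic for every $\ell$, assuming that all vectors lie in the Boolean cube. We find the asymptotic for arbitrary real vectors. It is $2^{\binom{\ell}{2}-1}$ times the Boolean one.

The proof rests on an inverse theorem. If the product of the sizes is at least $2^{n-\delta}$, then, modulo a subspace of dimension $O(\delta+\log n)$, the families lie in pairwise orthogonal subspaces up to perturbations of bounded support. As a consequence, a $d$-dimensional 2-level polytope whose numbers of vertices and facets have product at least $2^{d-\delta}$ has extension complexity at most $d^{O(1)}2^{O(\sqrt\delta)}$.
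\end{abstract}

\section{Introduction}

A polytope is \textit{2-level} if each of its facet-defining inequalities has only two slack values on the vertices. After scaling, the slack matrix of such a polytope of dimension $d$ is a $0/1$ matrix of rank $d+1$. Two questions about these polytopes have received particular attention~\cite{ACF,Bohn}: how many vertices and facets can they have at the same time, and do they have small linear extended formulations? The second question is open, and the log-rank conjecture would give formulations of quasi-polynomial size. The first was answered by Kupavskii and Weltge by means of the following result.

\begin{theorem}[\cite{KW}]
\label{thm:KW}
If each of $\aaa,\bb\subset\R^n$ spans $\R^n$ and $\ip ab\in\{0,1\}$ for all $a\in\aaa$, $b\in\bb$, then $|\aaa||\bb|\le(n+1)2^n$.
\end{theorem}

Kupavskii and Tsarev~\cite{KT} lowered this bound to $n2^n+2n$ for families with at least $n+2$ members each. We know of no description of pairs that are far from the maximum.

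Kupavskii and Noskov~\cite{KN1,KN2} extended Theorem~\ref{thm:KW} to several families, but only for $0/1$ vectors. Their extremal families look like octopuses: a set consists of an arbitrary subset of the ``body'' of its family and of a few ``tentacles'' in the bodies of the others. The proof uses down-closedness and correlation inequalities. Neither is available for real vectors, where the families need not share a coordinate system.

In this paper we solve the problem for real vectors asymptotically. We also show that bodies and tentacles are present even when the product of the sizes is exponentially far from the maximum. This links the two questions above.

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$, and logarithms are to base $2$. Families are non-empty. For $X\subset\R^n$ we put $\dir X=\lin\{x-x':x,x'\in X\}$.

\begin{definition}
A family $\aaa\subset\R^n$ is {\em cubical} if it is contained in the vertex set of a parallelepiped. That is, there are $n$ affine functions with linearly independent linear parts that take only the values $\pm1$ on $\aaa$. We call them {\em coordinates} of $\aaa$.
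\end{definition}

If $X$ is a subset of a cubical family, then some $\dim\dir X$ of the coordinates separate the points of the affine hull of $X$. Hence
\begin{equation}
\label{eq:cubical}
|X|\le 2^{\dim\dir X}.
\end{equation}

\begin{definition}
Let $\mSet=(m_{jk})$ be a vector of non-negative integers indexed by the unordered pairs of distinct $j,k\in[\ell]$. Families $\aaa_1,\ldots,\aaa_\ell\subset\R^n$ are {\em $\mSet$-restricted} if for every such pair there is a set $L_{jk}\subset\R$ with $|L_{jk}|\le m_{jk}+1$ such that
\[
\ip ab\in L_{jk}\qquad\text{for all }a\in\aaa_j,\ b\in\aaa_k.
\]
\end{definition}

With the convention $0^0=1$, we put
\[
\sigma=\sum_{j<k}m_{jk},\qquad
\Phi(x)=\prod_{j<k}\frac1{m_{jk}!}\Big(\frac{m_{jk}\,x}{\sigma}\Big)^{m_{jk}}.
\]
We always assume that $\ell\ge2$ and $\sigma\ge1$.

\subsection{Problem statement and results}

\begin{problem}
\label{problem}
Let $L\subset\R$ have two elements. Suppose that any $\ell-1$ of the families $\aaa_1,\ldots,\aaa_\ell\subset\R^n$ together span $\R^n$, and that all scalar products of vectors from different families lie in $L$. What is the maximal value $s(n,\ell,L)$ of $|\aaa_1|\cdots|\aaa_\ell|$?
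\end{problem}

The spanning condition cannot be dropped: if $\ell-1$ of the families lie in a proper subspace, the remaining one can be made infinite. For $\ell=2$ it is the condition of Theorem~\ref{thm:KW}. Our first result is the following.

\begin{theorem}
\label{thm:binary}
Fix $\ell\ge2$ and put $\sigma=\binom\ell2$. As $n\to\infty$,
\begin{align*}
s(n,\ell,\{0,1\})&=(1+o(1))\,2^{n-1}\Big(\frac{2n}{\sigma}\Big)^{\sigma},\\
s(n,\ell,\{-1,1\})&=(1+o(1))\,2^{n}\Big(\frac{2n}{\sigma}\Big)^{\sigma}.
\end{align*}
\end{theorem}

For comparison, the main theorem of~\cite{KN1} says that for families in $\{0,1\}^n$ and $L_{jk}=\{0,\ldots,m_{jk}\}$ the maximal product is $(1+O(n^{-1/2}))2^n\Phi(n)$. For scalar products $0$ and $1$ this is asymptotic to $2^n(n/\sigma)^\sigma$. Thus the Boolean cube is optimal for two families and loses a factor $2^{\binom\ell2-1}$ in general.

The families in Problem~\ref{problem} are cubical, since a basis chosen from the other families supplies coordinates. The upper bounds in Theorem~\ref{thm:binary} are therefore the case $m_{jk}=1$ of the next theorem. In it, each family may lie in its own parallelepiped, and the permitted scalar products are arbitrary.

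\begin{theorem}
\label{thm:general}
Fix $\ell$ and $\mSet$. If $\aaa_1,\ldots,\aaa_\ell\subset\R^n$ are cubical and $\mSet$-restricted, then
\[
\prod_{k=1}^\ell|\aaa_k|\le(1+o(1))\,2^{n+\sigma}\Phi(n).
\]
If $L_{jk}\ne-L_{jk}$ for some pair $j,k$, then $2^{n+\sigma}$ can be replaced by $2^{n+\sigma-1}$. The error term does not depend on the sets $L_{jk}$.
\end{theorem}

By~\cite{KN1}, the order of magnitude $n^\sigma2^n$ is correct for every $\mSet$. For two families of sets with arbitrary permitted intersection sizes, the order of magnitude was found by Sgall~\cite{Sgall}, and an exact bound for large $n$ by Keevash and Sudakov~\cite{KS}.

The main ingredient is an inverse theorem, which is of interest already for $\ell=2$.

\begin{theorem}
\label{thm:structure}
For every $\ell$ and $\mSet$ there is a constant $C$ with the following property. Let $n\ge2$ and $\delta\ge0$, and let $\aaa_1,\ldots,\aaa_\ell\subset\R^n$ be cubical $\mSet$-restricted families with $\prod_k|\aaa_k|\ge2^{n-\delta}$. Then there are pairwise orthogonal subspaces $U_1,\ldots,U_\ell$, a basis of each of them, and a subspace $Z$ with
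\[
\dim Z\le C(\delta+\log n),
\]
such that every $a\in\aaa_k$ can be written as $a=x+z+\tau$, where $x\in U_k$, $z\in Z$, and $\tau$ is a linear combination of at most $C$ of the basis vectors.
\end{theorem}

We call $U_k$ the \textit{body} of $\aaa_k$, $Z$ the \textit{core}, and the basis vectors in $\tau$ the \textit{tentacles} of $a$. There are no exceptional vectors, and the number of tentacles does not depend on $\delta$.

Let $c(r)$ be the largest deterministic communication complexity of a $0/1$ matrix of rank at most $r$. The log-rank conjecture states that $c(r)=(\log r)^{O(1)}$. Improving on Lovett~\cite{Lovett}, Sudakov and Tomon~\cite{ST} proved that $c(r)=O(\sqrt r)$. Theorem~\ref{thm:structure} lets us replace the rank in any such bound by the deficit $\delta$, up to logarithmic terms.

\begin{corollary}
\label{cor:xc}
Let $d\ge2$ and $\delta\ge0$.
\begin{itemize}
\item[(i)] If a $0/1$ matrix of rank $d$ has $N_1$ distinct rows and $N_2$ distinct columns, where $N_1N_2\ge2^{d-\delta}$, then its deterministic communication complexity is at most
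\[
c\big(O(\delta+\log d)\big)+O(\log d)=O(\sqrt\delta+\log d).
\]
\item[(ii)] A $d$-dimensional 2-level polytope with $f_0$ vertices and $f_{d-1}$ facets, where $f_0f_{d-1}\ge2^{d-\delta}$, has extension complexity at most $d^{O(1)}2^{O(\sqrt\delta)}$.
\end{itemize}
\end{corollary}

In particular, the extension complexity is polynomial whenever $f_0f_{d-1}\ge2^{d-O(\log^2d)}$.

Three questions are left open. Corollary~\ref{cor:xc} does not settle the extension complexity of all 2-level polytopes, since for $\delta$ of order $d$ it only returns the bound of~\cite{ST}. We do not know the best constant in Theorem~\ref{thm:general} when some $m_{jk}\ge2$. Finally, if $\ell\ge3$, $L=\{0,1\}$ and each family is required to span $\R^n$ on its own, we determine the maximum only up to a constant factor.

Section~\ref{sec:tools} collects the tools, and Section~\ref{sec:xc} derives Corollary~\ref{cor:xc} from Theorem~\ref{thm:structure}. Section~\ref{sec:sketch} outlines the main argument. The constructions are in Section~\ref{sec:lower}, and Theorems~\ref{thm:structure} and~\ref{thm:general} are proved in Section~\ref{sec:upper}. Implicit constants depend only on $\ell$ and $\mSet$ (in Section~\ref{sec:tools}, on $\ell$ and $q$).

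\section{Tools}
\label{sec:tools}

\subsection{Constant submatrices}

For $0/1$ matrices the next lemma is Lovett's theorem~\cite{Lovett}, and a version for integer matrices appears in~\cite{HMST}. We need arbitrary real entries. The proof is that of Rothvoss~\cite{Rothvoss}, applied to the largest gap between the entries. Its last step is due to Gavinsky and Lovett~\cite{GL}.

We use the following consequence of John's theorem~\cite{LMSS}: a matrix of rank at most $r$ with entries in $[-1,1]$ has the form $(\sqrt r\,\ip{v_i}{w_j})_{i,j}$ for some vectors $v_i,w_j$ of length at most $1$. By adding two coordinates we may make them unit vectors.

\begin{lemma}
\label{lem:rectangle}
Let $r\ge2$. A real matrix of rank at most $r$ with at most $q$ distinct entries has a constant submatrix that contains a $2^{-O(\sqrt r\log r)}$ fraction of all entries.
\end{lemma}

\begin{proof}
By induction on $q$, it is enough to find, in a non-constant matrix, a submatrix of this size with fewer distinct entries. Apply an affine map to the entries so that the smallest is $0$ and the largest is $1$. There are consecutive values $\alpha<\beta$ with $\beta-\alpha\ge1/q$. Replacing $x$ by $1-x$ if necessary, we may assume that at least half of the entries are at least $\beta$. Call the other entries \textit{low}.

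The resulting matrix $M$ has rank at most $2r$. The indicator matrix of the low entries is obtained by applying a polynomial of degree less than $q$ to each entry of $M$, so its rank is at most $R=(2r)^q$.

Write $M_{ij}=\sqrt{2r}\,\ip{v_i}{w_j}$ with unit vectors $v_i,w_j$. Take $h$ independent standard Gaussian vectors, and keep the rows and columns whose vectors have non-negative scalar product with all of them. An entry equal to $x$ is kept with probability $p(x)^h$, where
\[
p(x)=\frac14+\frac1{2\pi}\arcsin\frac{x}{\sqrt{2r}}\in\Big[\frac14,\frac12\Big].
\]
We have $p(\alpha)/p(\beta)\le1-1/(\pi q\sqrt{2r})$, so $p(\alpha)^h\le p(\beta)^h/(32R)$ for some $h=O(\sqrt r\log r)$. Let $\xi$ be the fraction of entries of $M$ that are kept, and $\xi_0$ the fraction that are kept and low. Then
\[
\EE[\xi-8R\xi_0]\ge\tfrac12p(\beta)^h-8R\,p(\alpha)^h\ge4^{-h-1}.
\]
Hence some submatrix contains at least a $4^{-h-1}$ fraction of all entries, and low entries have density at most $1/(8R)$ in it.

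In at least half of the rows of this submatrix, low entries have density at most $1/(4R)$. Keep only these rows. In the indicator matrix, at most $R$ of them span the others. Deleting the columns in which one of these spanning rows has a low entry removes at most a quarter of the columns, and it removes all low entries.
\end{proof}

Call a tuple $(X_1,\ldots,X_\ell)$ of non-empty sets of vectors \textit{flat} if the scalar product is constant on $X_j\times X_k$ for all $j\ne k$. Applying Lemma~\ref{lem:rectangle} to the pairs $j,k$ one after another gives the following.

\begin{corollary}
\label{cor:flat}
Let $r\ge2$ and let $Y_1,\ldots,Y_\ell\subset\R^n$ be finite and non-empty. Suppose that for all $j\ne k$ the matrix of scalar products on $Y_j\times Y_k$ has rank at most $r$ and at most $q$ distinct entries. Then there is a flat tuple of subsets $X_k\subset Y_k$ with $\prod_k|X_k|\ge2^{-O(\sqrt r\log r)}\prod_k|Y_k|$.
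\end{corollary}

The rank will be bounded by a simple observation.

\begin{claim}
\label{claim:rank}
If $U,U',Z,Z'$ are subspaces and $U\perp U'$, then the scalar product on $(U+Z)\times(U'+Z')$ has rank at most $\dim Z+\dim Z'$.
\end{claim}

\begin{proof}
For $x\in U$, $x'\in U'$, $z\in Z$ and $z'\in Z'$ we have $\ip{x+z}{x'+z'}=\ip z{x'+z'}+\ip x{z'}$.
\end{proof}

\subsection{Anti-concentration}

Littlewood--Offord theory was applied to cross-intersecting families by Alon and Lubetzky~\cite{AL}. We need Hal\'asz's inequality~\cite{Halasz} in the form given by Ferber, Jain and Zhao~\cite{FJZ}, and we recall its short proof.

\begin{lemma}
\label{lem:halasz}
Let $p\ge2$ be even, and let $B$ be a real matrix with $r$ rows whose columns contain $p$ disjoint bases of $\R^r$. If $x$ is a uniformly random $\pm1$ vector, then $\PP[Bx=y]\le p^{-r/2}$ for every $y$.
\end{lemma}

\begin{proof}
Condition on the signs of the columns outside the $p$ bases. Let $S_h$ be the signed sum over the $h$-th basis. The variables $S_1,\ldots,S_p$ are independent and symmetric, and they take values in a finitely generated free abelian group. Let $\widehat S_h$ be their characteristic functions on the dual torus, which we equip with the uniform probability measure. By Fourier inversion and H\"older's inequality, $\sum_hS_h$ takes any given value with probability at most $\prod_h(\int|\widehat S_h|^p)^{1/p}$.

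Since $\widehat S_h$ is real and $p$ is even, $\int|\widehat S_h|^p$ is the probability that $p$ independent copies of $S_h$ sum to zero. By linear independence, this equals $\big(2^{-p}\binom p{p/2}\big)^r\le p^{-r/2}$.
\end{proof}

The next lemma describes, all at once, the linear functions that take few values on a given large subset of the cube. Dichotomies between robustly high rank and low rank are common in this area; see, e.g.,~\cite{KwanSauermann}.

\begin{lemma}
\label{lem:sparse}
Let $X\subset\{-1,1\}^I$ satisfy $|X|\ge2^{|I|-t}$, and let $L\subset\R$ have at most $q$ elements. Let $\vv$ be the set of all $v\in\R^I$ such that $\{\ip vx:x\in X\}$ lies in a translate of $L$. Then there is a subspace $W\subset\R^I$ of dimension $O(t)$ such that every $v\in\vv$ can be written as $w+s$, where $w\in W$, and $s$ has fewer than $4q^2$ non-zero entries, all of them in $\frac12(L-L)$.
\end{lemma}

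\begin{proof}
Put $p=4q^2$. Suppose that $v_1,\ldots,v_r\in\vv$ and that $J_1,\ldots,J_p\subset I$ are disjoint $r$-sets such that the restrictions of $v_1,\ldots,v_r$ to each $J_h$ are linearly independent. On $X$, the vector $(\ip{v_1}x,\ldots,\ip{v_r}x)$ takes at most $q^r$ values. Lemma~\ref{lem:halasz} gives $2^{-t}\le q^rp^{-r/2}=2^{-r}$, that is, $r\le t$. Choose such a system with $r\ge0$ maximal, and put $W_0=\lin\{v_1,\ldots,v_r\}$ and $J_0=J_1\cup\ldots\cup J_p$.

Take $v\in\vv$, and let $v^{(h)}$ be the vector in $v+W_0$ that vanishes on $J_h$. Suppose that every $v^{(h)}$ has at least $p$ non-zero entries outside $J_0$. Then we can choose distinct $i_1,\ldots,i_p\notin J_0$ with $v^{(h)}_{i_h}\ne0$. The vectors $v_1,\ldots,v_r,v$ and the sets $J_h\cup\{i_h\}$ contradict the maximality of $r$. Consequently, for every $J\supset J_0$ we can write
\begin{equation}
\label{eq:sparse}
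v=w+s,\qquad w\in W_0+\R^J,
\end{equation}
where the support of $s$ is disjoint from $J$ and has fewer than $p$ elements.

It remains to choose $J$ so as to control the entries of $s$. Put
\[
\psi_J(x)=\big(\ip{v_1}x,\ldots,\ip{v_r}x,(x_i)_{i\in J}\big),\qquad \nu(J)=2^{-|J|}|\psi_J(X)|.
\]
Then $2^{-t}\le\nu(J)\le q^r$ for every $J$. Start with $J=J_0$. Suppose that there are $T\subset I\setminus J$ with $|T|<p$ and $i\in T$ such that, on $X$, the value $x_i$ is determined by $\psi_{(J\cup T)\setminus\{i\}}(x)$. Then $\nu(J\cup T)\le\nu(J)/2$, and we replace $J$ by $J\cup T$. This process stops after at most $t+r\log q$ steps, and then $W=W_0+\R^J$ has dimension $O(t)$.

Let $T$ be the support of $s$ in~\eqref{eq:sparse} for the final $J$, and let $i\in T$. There are $x,x'\in X$ with the same value of $\psi_{(J\cup T)\setminus\{i\}}$ and with $x_i=1$, $x_i'=-1$. Hence $2s_i=\ip v{x-x'}\in L-L$.
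\end{proof}

\subsection{Shattered sets}

A set $X\subset\{-1,1\}^I$ \textit{shatters} $T\subset I$ if all $2^{|T|}$ sign patterns on $T$ occur in $X$. The following fact is standard.

\begin{lemma}
\label{lem:shatter}
If $X\subset\{-1,1\}^I$ and $|X|\ge2^{|I|-t}$, then for every $p\ge1$ there is $J\subset I$ with $|J|\le p2^pt$ such that $X$ shatters every subset of $I\setminus J$ of size at most $p$.
\end{lemma}

\begin{proof}
Let $J$ be the union of a maximal collection of disjoint non-shattered sets of size at most $p$. If the collection has $h$ members, then $2^{-t}\le(1-2^{-p})^h$, and so $h\le2^pt$.
\end{proof}

\section{Protocols and extended formulations}
\label{sec:xc}

\begin{proof}[Proof of Corollary~\ref{cor:xc}]
(i) Delete repeated rows and columns. What is left is the matrix of scalar products of two families $\aaa_1,\aaa_2$ of sizes $N_1,N_2$, each of which spans $\R^d$. These families are cubical, so Theorem~\ref{thm:structure} applies with an absolute constant $C$.

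Each player announces the tentacles of his or her vector, which takes $O(\log d)$ bits. The two vectors are now known to lie in $U_1+Z_1$ and $U_2+Z_2$, where $\dim Z_k\le\dim Z+C$. By Claim~\ref{claim:rank}, the remaining submatrix has rank $O(\delta+\log d)$. The players finish with an optimal protocol for this submatrix. The explicit bound follows from $c(r)=O(\sqrt r)$.

(ii) The $0/1$ slack matrix has rank $d+1$ and no repeated rows or columns. By Yannakakis's theorem~\cite{Yannakakis}, the extension complexity is the non-negative rank of this matrix. A protocol with $D$ bits writes the matrix as a sum of at most $2^D$ non-negative matrices of rank one. Now apply (i) with $d+1$ and $\delta+1$.
\end{proof}

The function $c$ cannot be avoided in (i). Let $\delta\le d$ be a positive integer. Any $0/1$ matrix of rank $\delta$ comes from two spanning families $\aaa,\bb\subset\R^\delta$. Replace $\aaa$ by $\aaa\times\{0,1\}^{d-\delta}$, and add the last $d-\delta$ unit vectors to $\bb\times\{0\}$. The new matrix has entries $0$ and $1$, rank $d$ and at least $2^{d-\delta}$ distinct rows, and it contains the old one.

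\section{Sketch of the proof of Theorems~\ref{thm:general} and~\ref{thm:structure}}
\label{sec:sketch}

To find the bodies, we take a flat tuple $(X_1,\ldots,X_\ell)$ of subfamilies with the largest product of sizes, say $2^{n-t}$. The subspaces $U_k=\dir X_k$ are pairwise orthogonal, and $X_k$ fills at least a $2^{-t}$ fraction of a cube of dimension $\dim U_k$. Lemma~\ref{lem:sparse} then gives the structure of Theorem~\ref{thm:structure} with a core of dimension $O(t)$.

At this point we know nothing about $t$. However, once the tentacles are fixed, the matrices of scalar products have rank $O(t)$. Corollary~\ref{cor:flat} produces a new flat tuple at a loss of only $2^{o(t)}$. Comparing it with the maximal one gives $t=O(\delta+\log n)$.

For Theorem~\ref{thm:general} we count tentacles. In a typical pair $a\in\aaa_j$, $b\in\aaa_k$, each tentacle of one vector in the body of the other contributes a free sign to $\ip ab$. Since only $m_{jk}+1$ values are permitted, there are at most $m_{jk}$ such tentacles. If there are exactly $m_{jk}$, the rest of the scalar product is forced. We make this true for all pairs, and not only for typical ones, by restricting the tentacles to a random set of about $\sqrt n$ basis vectors.

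After that, a tuple of tentacles accounts for at most $2^n$ tuples of vectors, and the tentacles of different families must use essentially different dimensions. This leads to the same optimization problem as in~\cite{KN1}, except that each of the $\sigma$ tentacles now has a sign.

\section{Proof of the lower bound}
\label{sec:lower}

We add signs to the construction of~\cite{KN1}. For $\ell=2$ and $m_{12}=1$ this gives the vertices of the cube and of the cross-polytope; compare the examples in~\cite{KT}.

\begin{proposition}
\label{prop:lower}
Let $\kappa$ be the number of pairs with $m_{jk}\ge1$. For large $n$ there are cubical $\mSet$-restricted families in $\R^n$ with $L_{jk}=\{-m_{jk},-m_{jk}+2,\ldots,m_{jk}\}$ and
\[
\prod_{k=1}^\ell|\aaa_k|=(1+o(1))\,2^{n+\kappa}\Phi(n).
\]
\end{proposition}

\begin{proof}
Partition $[n]$ into blocks $A_{jk}$, $j<k$, of sizes $m_{jk}n/\sigma+O(1)$, where $A_{jk}=\varnothing$ if $m_{jk}=0$. Let $\aaa_k$ consist of all vectors $x$ such that
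\begin{itemize}
\item $x$ has entries $\pm1$ on the blocks $A_{kh}$, $h>k$;
\item on each block $A_{jk}$, $j<k$, either $x$ or $-x$ is the characteristic vector of an $m_{jk}$-element set;
\item $x$ vanishes on the other blocks.
\end{itemize}
The supports of $a\in\aaa_j$ and $b\in\aaa_k$, $j<k$, meet in exactly $m_{jk}$ positions, all in $A_{jk}$. Thus $\ip ab\in L_{jk}$. The product of the sizes is
\[
2^{n+\kappa}\prod_{j<k}\binom{|A_{jk}|}{m_{jk}}=(1+o(1))\,2^{n+\kappa}\Phi(n).
\]
As coordinates of $\aaa_k$ we take, for $i$ in a block of the first, second and third kind respectively,
\[
x_i,\qquad 2x_i-\frac1{m_{jk}}\sum_{i'\in A_{jk}}x_{i'},\qquad x_i+1.
\]
They take the values $\pm1$ on $\aaa_k$. Their linear parts are independent, because $|A_{jk}|>2m_{jk}$ for every non-empty block.
\end{proof}

Now let all $m_{jk}$ be $1$, so that $\kappa=\sigma$ and $\Phi(n)=(n/\sigma)^\sigma$. The unit vectors of the block $A_{jk}$ lie in both $\dir\aaa_j$ and $\dir\aaa_k$, so any $\ell-1$ of the families span $\R^n$. This is the lower bound for $s(n,\ell,\{-1,1\})$.

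For $s(n,\ell,\{0,1\})$, take these families in $\R^{n-1}$ and replace each vector $a$ by $(a,1)/\sqrt2$. The scalar products become $0$ and $1$. The original families are symmetric, so the last unit vector lies in the span of each new family, and the spanning condition is preserved.

\section{Proof of the upper bound}
\label{sec:upper}

Throughout this section, $\aaa_1,\ldots,\aaa_\ell$ are cubical and $\mSet$-restricted. We use Section~\ref{sec:tools} with $q=1+\max m_{jk}$. A vector that belongs to several families is treated as a separate object in each of them.

\subsection{Bodies and tentacles}
\label{sec:bodies}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Among the flat tuples of subsets $X_k\subset\aaa_k$, choose one with the largest product of sizes, and write this product as $2^{n-t}$. (Any tuple of singletons is flat.) The subspaces $U_k=\dir X_k$ are pairwise orthogonal. Put $u_k=\dim U_k$. From~\eqref{eq:cubical} and $\sum_ku_k\le n$ we get
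\begin{equation}
\label{eq:dense}
0\le n-\sum_ku_k\le t,\qquad |X_k|\ge2^{u_k-t}.
\end{equation}

Take disjoint index sets $I_k$ with $|I_k|=u_k$, and let $I$ be their union. Choose coordinates $\phi_i$, $i\in I_k$, of $\aaa_k$ whose linear parts are independent on $U_k$. Let $e_i^*\in U_k$ be the vector for which the linear part of $\phi_i$ equals $\ip{e_i^*}{\cdot}$ on $U_k$. These vectors form a basis of $U_k$; let $(e_i)_{i\in I_k}$ be the dual basis of $U_k$. Then $\ip{e_i^*}{e_{i'}}$ is $1$ for $i=i'$ and $0$ for all other $i,i'\in I$.

Fix $j\ne k$. The vector $a-\sum_{i\in I_j}\phi_i(a)e_i$ is the same for all $a\in X_j$. Hence, for every $b\in\aaa_k$, the numbers
\[
\sum_{i\in I_j}\ip b{e_i}\phi_i(a),\qquad a\in X_j,
\]
lie in a translate of $L_{jk}$. The orthogonal projection of $b$ onto $U_j$ is $\sum_{i\in I_j}\ip b{e_i}e_i^*$. Apply Lemma~\ref{lem:sparse} to the set $\{(\phi_i(a))_{i\in I_j}:a\in X_j\}$, which has $|X_j|$ elements. We obtain a subspace $W_{jk}\subset U_j$ of dimension $O(t)$ such that, for every $b\in\aaa_k$, this projection lies in
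\[
W_{jk}+\sum_{i\in I_j}s_i(b)e_i^*.
\]
Here $O(1)$ of the numbers $s_i(b)$ are non-zero, and they belong to $\frac12(L_{jk}-L_{jk})$. We fix one such choice for each $b$ and each $j\ne k$, and put $s_i(b)=0$ for $i\in I_k$.

Let $Z$ be the sum of $(U_1+\ldots+U_\ell)^\perp$ and all the $W_{jk}$. By~\eqref{eq:dense}, $\dim Z=O(t)$, and
\begin{equation}
\label{eq:decomposition}
b-\sum_{i\in I}s_i(b)e_i^*\in U_k+Z\qquad\text{for all }b\in\aaa_k.
\end{equation}

It remains to bound $t$. Split each family into \textit{classes} according to the vector $s(b)=(s_i(b))_{i\in I}$. There are $n^{O(1)}$ classes. Take one class $Y_k$ from each family. By~\eqref{eq:decomposition} and Claim~\ref{claim:rank}, the matrices of scalar products on $Y_j\times Y_k$ have rank at most $r=2\dim Z+2=O(t+1)$. Corollary~\ref{cor:flat} and the maximality of $(X_1,\ldots,X_\ell)$ give
\begin{equation}
\label{eq:classes}
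\prod_{k=1}^\ell|Y_k|\le2^{n-t+O(\sqrt r\log r)}\le2^{n-t/2+O(1)}.
\end{equation}
Summing over the tuples of classes, we get $2^{n-\delta}\le n^{O(1)}2^{n-t/2}$. Thus $t=O(\delta+\log n)$.
\end{proof}

We keep this notation for the proof of Theorem~\ref{thm:general}. We may assume that $n$ is large and that $\prod_k|\aaa_k|\ge2^n$. Then $t$ and $\dim Z$ are $O(\log n)$.

\subsection{Degrees and cells}

For $a\in\aaa_j$ and $b\in\aaa_k$ with $j\ne k$, put
\[
R(a,b)=\ip ab-\sum_{i\in I_j}s_i(b)\phi_i(a)-\sum_{i\in I_k}s_i(a)\phi_i(b).
\]
This function is symmetric and takes $O(1)$ different values.

\begin{lemma}
\label{lem:rows}
As $a$ ranges over $\aaa_j$, there are only $n^{O(1)}$ different functions $R(a,\cdot)$ on $\bigcup_{k\ne j}\aaa_k$.
\end{lemma}

\begin{proof}
It is enough to consider one class of $\aaa_j$. For $a,a'$ in this class, $y=a-a'$ lies in $U_j+Z$, and
\[
R(a,b)-R(a',b)=\ip yb-\sum_{i\in I_j}s_i(b)\big(\phi_i(y)-\phi_i(0)\big).
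\]
The right-hand side is linear in $y$. For $y\in U_j$ it equals $\ip y{b-\sum_{i\in I}s_i(b)e_i^*}$, so by~\eqref{eq:decomposition} it vanishes on $U_j\cap Z^\perp$ for every $b$. This subspace has codimension at most $2\dim Z$ in $U_j+Z$. Thus the rows $R(a,\cdot)$ of the class form a matrix of rank at most $2\dim Z+1=O(\log n)$. A row is determined by its entries in a basis of the columns, and each entry has $O(1)$ possible values.
\end{proof}

Next we set aside the indices that occur in too many tentacles. Define the \textit{degree} of $i\in I$ by
\[
\deg i=\sum_{k=1}^\ell\frac{|\{b\in\aaa_k:s_i(b)\ne0\}|}{|\aaa_k|}.
\]
The sum of all degrees is $O(1)$. By the pigeonhole principle, there is an integer $1\le h\le\sqrt{\log n}$ such that the degrees lying in the interval $((\log n)^{-h-1},(\log n)^{-h}]$ have sum $o(1)$. Put
\[
K=(\log n)^h,\qquad Q=\{i\in I:\deg i>1/K\}.
\]
Then $\log n\le K=n^{o(1)}$ and $|Q|=O(K)$. Moreover,
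\begin{equation}
\label{eq:degrees}
\sum_{i\in J\setminus Q}\deg i\le o(1)+\frac{|J|}{K\log n}=o(1)\qquad\text{whenever }|J|=O(K).
\end{equation}
For a vector $a$ of any family we put $T(a)=\{i\in I\setminus Q:s_i(a)\ne0\}$.

Split $\aaa_j$ into \textit{cells}: two vectors are in the same cell if they have the same $s(a)$, the same $R(a,\cdot)$, and the same $\phi_i(a)$ for all $i\in Q\cap I_j$. By Lemma~\ref{lem:rows}, there are $2^{O(K)}$ cells. Call a cell \textit{large} if its size is at least $1/n$ times the average size of a cell of $\aaa_j$. At most $|\aaa_j|/n$ vectors lie outside large cells. By~\eqref{eq:dense}, a large cell has at least $2^{u_j-O(K)}$ vectors.

Consider the map $a\mapsto(\phi_i(a))_{i\in I_j}$ on a large cell. Differences of vectors of the cell lie in $U_j+Z$, and the linear part of the map is injective on $U_j$. By~\eqref{eq:cubical}, the map is at most $2^{\dim Z}$-to-one, so its image has at least $2^{u_j-O(K)}$ points.

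Let $p=O(1)$ bound the size of the support of every $s(b)$. Lemma~\ref{lem:shatter} gives a subset of $I_j$ of size $O(K)$ outside which the image shatters every set of size at most $p$. For $a$ in the cell, we denote this subset by $J(a)$.

Call a pair $a\in\aaa_j$, $b\in\aaa_k$ with $j\ne k$ \textit{good} if both vectors lie in large cells and $T(a)\cap J(b)=T(b)\cap J(a)=\varnothing$. Call a tuple $(a_1,\ldots,a_\ell)\in\aaa_1\times\ldots\times\aaa_\ell$ \textit{good} if all its pairs are good.

\begin{claim}
\label{claim:good}
A $1-o(1)$ fraction of all tuples are good.
\end{claim}

\begin{proof}
Take a uniformly random tuple. With probability at least $1-\ell/n$ all its vectors lie in large cells. Given $a_j$ in a large cell, the probability that $J(a_j)$ meets $T(a_k)$ for some $k\ne j$ is at most $\sum_{i\in J(a_j)\setminus Q}\deg i$. This is $o(1)$ by~\eqref{eq:degrees}.
\end{proof}

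Let $\mu_{jk}$ be the mean of the elements of $L_{jk}$.

\begin{lemma}
\label{lem:pair}
Let $a\in\aaa_j$, $b\in\aaa_k$ be a good pair, and put $T=T(b)\cap I_j$ and $T'=T(a)\cap I_k$. Then $|T|+|T'|\le m_{jk}$. In the case of equality, $L_{jk}$ is symmetric about $\mu_{jk}$,
\begin{equation}
\label{eq:forced}
\ip ab=\mu_{jk}+\sum_{i\in T}s_i(b)\phi_i(a)+\sum_{i\in T'}s_i(a)\phi_i(b),
\end{equation}
and all the coefficients $s_i(a),s_i(b)$ in~\eqref{eq:forced} have the same absolute value $\lambda_{jk}$, which depends only on $L_{jk}$.
\end{lemma}

\begin{proof}
Let $a'$ and $b'$ range over the cells of $a$ and $b$. We have $R(a',b')=R(a,b')=R(a,b)$, and the terms with $i\in Q$ in the definition of $R$ do not change. Thus, for some constant $\rho$,
\[
\ip{a'}{b'}=\rho+\sum_{i\in T}s_i(b)\phi_i(a')+\sum_{i\in T'}s_i(a)\phi_i(b').
\]
Put $g=|T|+|T'|$, and let $\lambda_1,\ldots,\lambda_g>0$ be the absolute values of the coefficients. Since the pair is good, all sign patterns occur. So $L_{jk}$ contains all the numbers $\rho\pm\lambda_1\pm\ldots\pm\lambda_g$.

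Changing the signs from minus to plus one at a time produces $g+1$ increasing numbers, so $g\le m_{jk}$. If $g=m_{jk}$, these numbers exhaust $L_{jk}$, whatever the order of the changes. Then $L_{jk}$ is symmetric about $\rho$, so $\rho=\mu_{jk}$. Also, each $2\lambda_i$ is the difference between the two smallest elements of $L_{jk}$.
\end{proof}

In particular, every good tuple satisfies $\sum_k|T(a_k)|\le\sigma$.

\subsection{Making all pairs good}

Let $S\subset I\setminus Q$ contain each index independently with probability $n^{-1/2}$. Let $\bb_k$ consist of the vectors $a\in\aaa_k$ that lie in large cells and satisfy
\[
T(a)\subset S,\qquad J(a)\cap S=\varnothing.
\]
Every pair in $\bb_j\times\bb_k$ with $j\ne k$ is good.

Fix a good tuple $(a_1,\ldots,a_\ell)$. The sets $\bigcup_kT(a_k)$ and $\bigcup_kJ(a_k)$ are disjoint. The first has at most $\sigma$ elements, so it lies in $S$ with probability at least $n^{-\sigma/2}$. The second has $n^{o(1)}$ elements. Hence, given that the first lies in $S$, with probability $1-o(1)$ the set $S$ misses the second and, by Chebyshev's inequality, $|S|\le\sqrt n+n^{1/3}$. By averaging and Claim~\ref{claim:good}, we can fix $S$ with $|S|\le(1+o(1))\sqrt n$ and
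\[
\prod_k|\bb_k|\ge(1-o(1))\,n^{-\sigma/2}\prod_k|\aaa_k|.
\]
Since $\Phi(\sqrt n)=n^{-\sigma/2}\Phi(n)$, it suffices to prove that
\begin{equation}
\label{eq:goal}
\prod_k|\bb_k|\le(1+o(1))\,2^{n+\sigma}\Phi(\sqrt n),
\end{equation}
with an additional factor $\frac12$ if $L_{jk}\ne-L_{jk}$ for some pair.

There are at most $n^{(\sigma-1)/2+o(1)}$ tuples of classes for which the sets $T(a_k)$ lie in $S$ and have total size less than $\sigma$. Indeed, the entries of the vectors $s(a_k)$ on $Q$ can be chosen in $n^{o(1)}$ ways. By~\eqref{eq:classes}, these tuples of classes contribute $o(2^nn^{\sigma/2})$ to the left-hand side of~\eqref{eq:goal}, which is negligible. We may therefore assume that some tuple in $\bb_1\times\ldots\times\bb_\ell$ has $\sum_k|T(a_k)|=\sigma$.

For an ordered pair $j\ne k$, put $r_{jk}=\max_{b\in\bb_k}|T(b)\cap I_j|$. Lemma~\ref{lem:pair} gives $r_{jk}+r_{kj}\le m_{jk}$, and the last assumption forces
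\[
r_{jk}+r_{kj}=m_{jk}.
\]
Delete from each $\bb_k$ the vectors $b$ with $|T(b)\cap I_j|<r_{jk}$ for some $j$. This removes only tuples of the negligible kind. From now on, \textit{equality~\eqref{eq:forced} holds for all $a\in\bb_j$, $b\in\bb_k$ and all $j\ne k$.}

Let $s'(a)\in\R^S$ be the restriction of $s(a)$ to $S$, and put $\ttt_k=\{s'(a):a\in\bb_k\}$. For $a\in\bb_k$, the support of $s'(a)$ is $T(a)$. For each $j\ne k$ this vector has exactly $r_{jk}$ non-zero entries in $I_j$, all equal to $\pm\lambda_{jk}$.

In the Boolean setting, tentacles of different families end in essentially disjoint sets. The following lemma replaces this fact.

\begin{lemma}
\label{lem:dimension}
We have $\sum_k\dim\lin\ttt_k\le|S|+n^{o(1)}$.
\end{lemma}

\begin{proof}
Put $V=\lin\{e_i^*:i\in S\}$ and $Z'=Z+\lin\{e_i^*:i\in Q\}$, so that $\dim Z'\le n^{o(1)}$. By~\eqref{eq:decomposition}, each $a\in\bb_j$ can be written as
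\[
a=x(a)+z(a)+\tau(a),\qquad x(a)\in U_j,\quad z(a)\in Z',\quad \tau(a)=\sum_{i\in S}s_i(a)e_i^*.
\]
Define
\[
a^\circ=a-z(a)-\sum_{i\in I_j}\phi_i(a)e_i\in\tau(a)+U_j.
\]
For $a\in\bb_j$ and $b\in\bb_k$, the orthogonality of $U_j$ and $U_k$ and then~\eqref{eq:forced} give
\begin{align*}
\ip{a^\circ}{b^\circ}
&=\ip{a-z(a)}{b-z(b)}-\sum_{i\in S\cap I_j}s_i(b)\phi_i(a)-\sum_{i\in S\cap I_k}s_i(a)\phi_i(b)\\
&=\mu_{jk}-\ip{z(a)}b-\ip{a-z(a)}{z(b)}.
\end{align*}
So these scalar products form a matrix of rank at most $2\dim Z'+1$.

Let $\Pi$ be the orthogonal projection onto $V$. It fixes $\tau(a)$. It also maps each $U_j$ into itself, because $V$ is the orthogonal sum of the subspaces $V\cap U_j$. Hence $a^\circ-\Pi a^\circ\in U_j$ and $b^\circ-\Pi b^\circ\in U_k$, and therefore $\ip{\Pi a^\circ}{\Pi b^\circ}=\ip{a^\circ}{b^\circ}$.

Put $E_j=\lin\{\Pi a^\circ:a\in\bb_j\}\subset V$. By the rank bound, $E_j$ has a subspace of codimension at most $\ell(2\dim Z'+1)$ that is orthogonal to all the other $E_k$. Thus $\sum_j\dim E_j\le|S|+n^{o(1)}$. Finally, the orthogonal projection onto $U_j^\perp$ maps $\Pi a^\circ$ to $\tau(a)$, so $\dim\lin\ttt_j\le\dim E_j$.
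\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose one vector from each $\ttt_k$, and let $Y_k$ be the set of $a\in\bb_k$ for which $s'(a)$ is the chosen vector. By~\eqref{eq:forced}, the scalar product on $Y_j\times Y_k$ is the sum of a function of $a$ and a function of $b$. Hence the subspaces $D_k=\dir Y_k$ are pairwise orthogonal, and by~\eqref{eq:cubical}
\begin{equation}
\label{eq:fibre}
\prod_k|Y_k|\le2^{\sum_k\dim D_k}\le2^n.
\end{equation}
It follows that $\prod_k|\bb_k|\le2^n\prod_k|\ttt_k|$.

Choose $S_k\subset S\setminus I_k$ of size $\dim\lin\ttt_k$ such that restriction to $S_k$ is injective on $\lin\ttt_k$. Put $n_{jk}=|S_k\cap I_j|$ and $g_k=\sum_{j\ne k}r_{jk}$. Every vector of $\ttt_k$ has $g_k$ non-zero entries. If its support is not contained in $S_k$, then it is determined by a restriction with fewer than $g_k$ non-zero entries. Therefore
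\begin{equation}
\label{eq:tentacles}
|\ttt_k|\le\prod_{j\ne k}2^{r_{jk}}\binom{n_{jk}}{r_{jk}}+O\big(n^{(g_k-1)/2}\big).
\end{equation}

By Lemma~\ref{lem:dimension}, the sum of the $n_{jk}$ over all ordered pairs is at most some $N=(1+o(1))\sqrt n$. The sum of the $r_{jk}$ is $\sigma$. We get
\[
\prod_{j\ne k}\frac{n_{jk}^{r_{jk}}}{r_{jk}!}
\le\prod_{j\ne k}\frac1{r_{jk}!}\Big(\frac{r_{jk}N}{\sigma}\Big)^{r_{jk}}
\le\Phi(N),
\]
where both products are over ordered pairs. The first step is the weighted inequality of arithmetic and geometric means. The second follows from $\binom{r+r'}{r}r^r(r')^{r'}\le(r+r')^{r+r'}$ with $r=r_{jk}$ and $r'=r_{kj}$. Multiplying the bounds~\eqref{eq:tentacles}, we obtain
\[
\prod_k|\ttt_k|\le2^\sigma\Phi(N)+O\big(n^{(\sigma-1)/2}\big)=(1+o(1))\,2^\sigma\Phi(\sqrt n).
\]
This proves~\eqref{eq:goal} and the first statement of the theorem.

Now suppose that, say, $L_{12}\ne-L_{12}$. By Lemma~\ref{lem:pair}, $L_{12}$ is symmetric about $\mu_{12}$, so $\mu_{12}\ne0$. If $\sum_k\dim D_k\le n-1$ for every choice of the sets $Y_k$, then we gain the factor $\frac12$ in~\eqref{eq:fibre}. Otherwise, fix a choice with $\R^n=D_1\oplus\ldots\oplus D_\ell$.

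Suppose that $b,b'\in\bb_k$, not necessarily distinct, satisfy $s'(b')=-s'(b)$. By~\eqref{eq:forced}, for each $j\ne k$ the number $\ip a{b+b'}$ is the same for all $a\in Y_j$. Thus $b+b'$ is orthogonal to every $D_j$ with $j\ne k$, and so $b+b'\in D_k$.

If there were such pairs $a,a'\in\bb_1$ and $b,b'\in\bb_2$, we would have $\ip{a+a'}{b+b'}=0$. But~\eqref{eq:forced} gives $\ip{a+a'}{b+b'}=4\mu_{12}\ne0$. Hence $\ttt_k\cap(-\ttt_k)=\varnothing$ for $k=1$ or $k=2$. For this $k$, the main term in~\eqref{eq:tentacles} counts a set of vectors closed under negation, and $\ttt_k$ contains at most half of them. We again gain the factor $\frac12$.
\end{proof}

Theorem~\ref{thm:general} with all $m_{jk}=1$, together with Section~\ref{sec:lower}, proves Theorem~\ref{thm:binary}.

\end{document}
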